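\documentclass[11pt,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Level ordering and tensor splitting of $L=1$ charmed and bottom baryons
with hyperfine interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that the lowest $L=1$ states of $\Sigma_Q$, $\Xi'_Q$ and
$\Omega_Q$ ($Q=c,b$) have total quark spin $3/2$ in the Goldstone boson
exchange (GBE) model and $1/2$ in the one gluon exchange (OGE) model. We show
that this test fails once the exchanged heavy meson is given its physical mass,
and we derive a test that replaces it. The tool is a positivity property of the
exact three-quark wave function. It holds for harmonic and hypercentral
confinement at any heavy quark mass, and for Coulomb-plus-linear and other pair
potentials in the heavy quark limit. For harmonic confinement with $D$ or $B$
exchange, we prove that the lowest state has spin $1/2$ for every coupling
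strength and cutoff. For the other potentials this holds for all sufficiently
large cutoffs. What separates the models is the heavy-light tensor coupling,
which we prove to be positive for gluon exchange and negative for pseudoscalar
exchange of any range. To first order in the fine structure, its sign gives
linear mass inequalities that hold for arbitrary spin-orbit forces and mixing
angles. With the spins suggested by LHCb, the excited $\Omega_c$ masses violate
the pseudoscalar inequality unless the unobserved $1/2^-$ state lies above
3035 MeV.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Constituent quark models attribute the spin splittings of baryons either to one
gluon exchange (OGE) \cite{DGG,IK} or to Goldstone boson exchange (GBE)
\cite{GR1}. In the extension of the GBE model to heavy baryons, a light and a
heavy quark interact by exchanging a $D_{(s)}$ or $B_{(s)}$ meson \cite{GR2}.
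Wang, Wei, Qi and Guo compared the two models for the $L=1$ states, using
oscillator wave functions, first-order perturbation theory and constant
couplings \cite{WWQG}. Their main finding was that the lowest states of
$\Sigma_Q$, $\Xi'_Q$ and $\Omega_Q$ have total quark spin $S=3/2$ for GBE and
$S=1/2$ for OGE. Our aim is to find out which differences between the models
survive beyond these approximations.

There are now data on which such differences can be tested. LHCb has found five
narrow excited $\Omega_c$ states \cite{LHCb17} and four narrow $\Omega_b$ peaks
\cite{LHCb20}. For the four lower $\Omega_c$ states it rejects the spin sequence
$1/2,1/2,3/2,3/2$ at $3.5\sigma$. It suggests $1/2,3/2,3/2,5/2$ instead, with
one spin-$1/2$ state still unobserved \cite{LHCb21}.

On the theoretical side, the three-quark problem has been solved numerically for
particular potentials, both with gluonic forces \cite{Yoshida,Li} and with GBE
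\cite{Day1,Day2}. See Ref.~\cite{Chen} for a recent global fit. Three earlier
works are closest to ours. Glozman and Riska \cite{GR2} kept the $S$- and
$P$-wave matrix elements of heavy meson exchange as separate parameters, and
expected the latter to be small. Karliner and Rosner \cite{KR15,KR17} described
the five lowest $P$-wave states by four spin couplings, to be estimated or
fitted. Isgur \cite{Isgur} argued against GBE from the mixing of light baryons,
which reflects the familiar difference between the tensor forces of pseudoscalar
and vector exchange. We know of no earlier result that fixes the GBE level order
nonperturbatively, or the sign of the GBE tensor coupling of a heavy baryon, for
a whole class of confining potentials.

In this paper we obtain both. The obstacle is that flavor exchange swaps the
positions of a light and the heavy quark, so its matrix elements in a $P$ wave
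have no evident sign. We overcome it by showing that the exact wave function is
a \emph{positive} superposition of correlated Gaussians with constrained
parameters. Correlated Gaussians are a standard variational basis \cite{VS}. The
idea of propagating a positivity property of $e^{-\tau V}$ through the Trotter
formula is taken from Lieb's work on baryon mass inequalities \cite{Lieb}.

Section \ref{sec:Theo} derives the form of the wave function and specifies the
interactions. Section \ref{sec:Res} contains the level ordering (Result 1), the
tensor sign (Result 2), the mass inequalities (Result 3) and the numerical
values. Section \ref{sec:Con} gives our conclusions.

\section{Theoretical framework}
\label{sec:Theo}

Quarks 1 and 2 are light and form a flavor sextet, and quark 3 is heavy. As in
Ref.~\cite{WWQG}, the light quarks have a common mass $m$ in the kinetic energy,
and $\Xi_Q$--$\Xi'_Q$ mixing is neglected. Apart from the rest masses,
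\begin{equation}
H=H_0+H_{hyp}.
\end{equation}
Here $H_0$ is independent of spin. It may include the central hyperfine force of
the light pair, evaluated in the spin triplet.

\subsection{$H_0$ and the exact $L=1$ wave function}
\label{sec:wf}

Let $\bm x=\bm r_1-\bm r_3$, $\bm y=\bm r_2-\bm r_3$, $\bm\rho=\bm x-\bm y$,
$\bm\lambda=(\bm x+\bm y)/2$ and $\epsilon=m/m_Q\in[0,1]$. In the rest frame,
\begin{equation}
H_0=T+U,\qquad
T=\frac{\bm p_x^2+\bm p_y^2+\epsilon(\bm p_x+\bm p_y)^2}{2m}.
\end{equation}
The potential $U$ depends on the three interquark distances and is symmetric
under $\bm x\leftrightarrow\bm y$.

We call a quadratic form \emph{admissible} if
\begin{equation}
Z=a_1x^2+a_2y^2+a_3\rho^2,\qquad a_1,a_2\ge0,\qquad
a_3\ge\epsilon\max(a_1,a_2).
\label{cone}
\end{equation}
These forms make up a convex cone. We call $U$ admissible if it is a finite sum
\begin{equation}
U=\sum_k u_k(Z_k),\qquad (-1)^{n-1}u_k^{(n)}(z)\ge0\quad(z>0,\ n\ge1),
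\label{class}
\end{equation}
with admissible $Z_k$. Thus each $u_k'$ is completely monotone. We also require
that $u_k(z)\ge-\mathrm{const}\,(1+z^{-1/2})$, and that
$\sum_ku_k(Z_k+1)\to\infty$ as $x^2+y^2\to\infty$.

With $z=r^2$, the allowed functions include $r^p$ for $0<p\le2$, $\ln r$, $-1/r$,
attractive Yukawa and Gaussian potentials, and their positive combinations. The
class therefore contains:
\begin{itemize}
\item[(a)] for every $m_Q\ge m$, harmonic confinement $\sum r_{ij}^2$ and
hypercentral Coulomb-plus-power potentials, plus any allowed potential between
the light quarks;
\item[(b)] for $\epsilon=0$, every confining sum of allowed pair potentials, in
particular Coulomb plus linear. This case determines the heavy-light splittings
at leading order in $1/m_Q$.
\end{itemize}

The class also contains the light-pair potential of the GBE model of
Ref.~\cite{Graz}, including its repulsive Yukawa tails. That potential is
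$u=Cr-\sum_\ell g_\ell(\Lambda_\ell^2e^{-\Lambda_\ell r}-\mu_\ell^2e^{-\mu_\ell r})/r$
with $\ell=\pi,\eta,\eta'$, and
\begin{equation}
\frac{du}{dr^2}=\int_0^\infty\frac{ds\,e^{-sr^2}}{2\sqrt{\pi s}}
\left[C-\frac12\sum_\ell g_\ell\int_{\mu_\ell^2}^{\Lambda_\ell^2}
w\Big(1-\frac{4s}{w}\Big)e^{-w/4s}\,dw\right].
\end{equation}
Since $(1-1/z)e^{-z}<0.076$, the bracket is positive if
$C\ge0.019\sum_\ell g_\ell(\Lambda_\ell^4-\mu_\ell^4)$. With the parameters of
Ref.~\cite{Graz}, $C=0.091$ GeV$^2$, while the right side is $0.025$ GeV$^2$ for
a nonstrange pair and $0.014$ GeV$^2$ for an $ss$ pair.

The three orbital states of a level with $L^P=1^-$ form a vector
$\bm\Psi=\bm x f_1+\bm y f_2$, with scalar functions $f_1,f_2$. A sextet pair of
spin 1 requires $\bm\Psi$ to be symmetric under $\bm x\leftrightarrow\bm y$. We
call this the symmetric sector. We now show that, for admissible $U$, the lowest
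level of $H_0$ in this sector has an eigenfunction of the form
\begin{equation}
\bm\Psi=\int(c_1\bm x+c_2\bm y)\,e^{-Z}\,d\nu,\qquad c_1,c_2\ge0,
\label{rep}
\end{equation}
where $\nu$ is a positive measure on the parameters $(c_1,c_2,Z)$ and $Z$ is
admissible.

Let $\mathcal C$ be the $L^2$ closure of the finite positive combinations of
$\bm xe^{-Z}$ and $\bm ye^{-Z}$, with $Z$ admissible and positive definite. The
derivation has four steps.

First, $e^{-\tau T}$ maps $\mathcal C$ into itself. Introduce
\begin{equation}
\mathsf Z=\begin{pmatrix}a_1+a_3&-a_3\\-a_3&a_2+a_3\end{pmatrix},\qquad
\mathsf M=\frac1m\begin{pmatrix}1+\epsilon&\epsilon\\
\epsilon&1+\epsilon\end{pmatrix},\qquad \mathsf N=\mathsf Z\mathsf M,
\end{equation}
and $d=\det(1+2\tau\mathsf N)\ge1$. Gaussian integration shows that
$e^{-\tau T}$ turns $(c_1\bm x+c_2\bm y)e^{-Z}$ into $d^{-3/2}$ times a function
of the same form, with
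\begin{equation}
\begin{split}
c&\to(1+2\tau\mathsf N)^{-1}c=\frac{c+2\tau\,(\mathrm{adj}\,\mathsf N)\,c}{d},\\
\mathsf Z&\to(1+2\tau\mathsf N)^{-1}\mathsf Z
=\frac{\mathsf Z+2\tau\det\mathsf Z\;\mathrm{adj}\,\mathsf M}{d}.
\end{split}
\end{equation}
Here adj denotes the adjugate. The diagonal elements of $\mathsf N$ are
nonnegative. By Eq.~(\ref{cone}), $m\mathsf N_{12}=\epsilon a_1-a_3\le0$ and
$m\mathsf N_{21}=\epsilon a_2-a_3\le0$. Hence $\mathrm{adj}\,\mathsf N$ has
nonnegative entries, and the new $c_1,c_2$ are nonnegative. The matrix
$\mathrm{adj}\,\mathsf M$ represents the admissible form
$(x^2+y^2+\epsilon\rho^2)/m$, so the new $Z$ is admissible.

Second, $e^{-\tau H_0}$ maps $\mathcal C$ into itself. For $\delta>0$, the
function $e^{-\tau u_k(z+\delta)}$ is completely monotone and bounded. By
Bernstein's theorem it is a superposition of the $e^{-sz}$, $s\ge0$, with a
finite positive measure \cite{Feller}. Multiplying by $e^{-sZ_k}$ only adds an
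admissible form to $Z$. So $e^{-\tau U_\delta}$ preserves $\mathcal C$, where
$U_\delta=\sum_ku_k(Z_k+\delta)$. Since $\mathcal C$ is closed, the Trotter
formula gives the same for $e^{-\tau(T+U_\delta)}$. As $\delta\downarrow0$ these
operators converge strongly to $e^{-\tau H_0}$, by monotone convergence of
quadratic forms \cite{RS}.

Third, $\mathcal C$ contains a lowest state. Suppose that a vector wave function
$\bm\Phi$ is orthogonal to $\mathcal C$. The scalars $\bm x\cdot\bm\Phi$ and
$\bm y\cdot\bm\Phi$ depend only on $w=(x^2,y^2,\rho^2)$, and their Laplace
transforms vanish on an open set of $(a_1,a_2,a_3)$. Thus $\bm\Phi=0$, and the
span of $\mathcal C$ is dense. Symmetrization preserves $\mathcal C$, and $H_0$
has discrete spectrum. Hence some symmetric $\bm\Phi\in\mathcal C$ has a nonzero
projection $\bm\Psi$ on the lowest level $E_0$ of the symmetric sector. Then
$\bm\Psi=\lim_{\tau\to\infty}e^{-\tau(H_0-E_0)}\bm\Phi$ lies in $\mathcal C$.

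Fourth, every element of $\mathcal C$ has the form (\ref{rep}). Choose finite
combinations that converge to it in norm and almost everywhere. Their
coefficients $f_i^{(n)}=\int e^{-Z}d\nu_i^{(n)}$ then converge for almost every
$w$. The measures $\nu_i^{(n)}$ are therefore locally bounded, and a subsequence
converges vaguely to some $\nu_i$. Given a point of convergence $w$, choose
another one, $w_0$, with all three components smaller. The measures
$e^{-Z(w_0)}d\nu_i^{(n)}$ are uniformly bounded, and $e^{-Z(w)+Z(w_0)}$ vanishes
at infinity on the cone (\ref{cone}). It follows that
$f_i(w)=\int e^{-Z(w)}d\nu_i$, which proves Eq.~(\ref{rep}).

We need two further properties. The overlap of $\bm xe^{-Z}$ with
$\bm ye^{-Z'}$ is a positive multiple of
$[(\mathsf Z+\mathsf Z')^{-1}]_{12}\ge0$. By Fatou's lemma, $\bm xf_1$ and
$\bm yf_2$ are thus separately square integrable, which justifies the
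interchanges of integration below. Also, symmetry gives
$f_2(\bm x,\bm y)=f_1(\bm y,\bm x)$, so neither function vanishes.

We normalize each component $\Psi_i$ to one. The operator $X_{13}$ that swaps
$\bm r_1$ and $\bm r_3$ acts as $(\bm x,\bm y)\to(-\bm x,\bm y-\bm x)$. The
heavy-light matrix elements are determined by the exchange and direct densities
\begin{equation}
F_{ij}(\bm x)=\int d^3y\,\Psi_i(\bm x,\bm y)\Psi_j(-\bm x,\bm y-\bm x),\qquad
D_{ij}(\bm x)=\int d^3y\,\Psi_i(\bm x,\bm y)\Psi_j(\bm x,\bm y).
\end{equation}
Insert Eq.~(\ref{rep}) twice in $F_{ij}$, with primes on the second copy. The
exponents add up to $\kappa x^2+\gamma(\bm y-\theta\bm x)^2$, where
\begin{equation}
\gamma=a_2+a_3+a_2'+a_3',\qquad \theta=\frac{a_3+a_2'}{\gamma}\in[0,1],\qquad
\kappa=a_1+a_1'+\gamma\theta(1-\theta).
\label{gtk}
\end{equation}
Integrability implies $\gamma,\kappa>0$ almost everywhere. With
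$\bm\xi=\bm y-\theta\bm x$, the two linear factors are
\begin{equation}
(c_1+\theta c_2)\,\bm x+c_2\bm\xi\qquad\mbox{and}\qquad
-[c_1'+(1-\theta)c_2']\,\bm x+c_2'\bm\xi .
\end{equation}
For $D_{ij}$, $\theta$ is replaced by $\tilde\theta=(a_3+a_3')/\gamma$, and the
second factor is $(c_1'+\tilde\theta c_2')\bm x+c_2'\bm\xi$. Integration over
$\bm\xi$ gives, with $r=|\bm x|$,
\begin{equation}
F_{ij}=A(r)\,\delta_{ij}-B(r)\,x_ix_j,\qquad
D_{ij}=\tilde A(r)\,\delta_{ij}+\tilde B(r)\,x_ix_j,
\label{dens}
\end{equation}
where
\begin{equation}
\begin{split}
A&=\iint\Big(\frac\pi\gamma\Big)^{3/2}\frac{c_2c_2'}{2\gamma}\,
e^{-\kappa r^2}d\nu\,d\nu',\\
B&=\iint\Big(\frac\pi\gamma\Big)^{3/2}(c_1+\theta c_2)[c_1'+(1-\theta)c_2']\,
e^{-\kappa r^2}d\nu\,d\nu',\\
\tilde B&=\iint\Big(\frac\pi\gamma\Big)^{3/2}
(c_1+\tilde\theta c_2)(c_1'+\tilde\theta c_2')\,e^{-\tilde\kappa r^2}d\nu\,d\nu'.
\end{split}
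\label{AB}
\end{equation}
Here $\tilde\kappa$ and $\tilde A$ are obtained from $\kappa$ and $A$ by
$\theta\to\tilde\theta$. Thus \emph{$A$, $B$, $\tilde A$ and $\tilde B$ are
strictly positive superpositions of Gaussians}. The sign statements below rest
on this fact.

\subsection{Hyperfine interactions between quarks}
\label{sec:hyp}

For a light and a heavy quark, the OGE interaction is \cite{DGG,IK}
\begin{equation}
H^{OGE}_{13}=g(r)\,\bm\sigma_1\cdot\bm\sigma_3+t_g(r)\,S_{13},\qquad
g\ge0,\quad t_g>0,
\label{OGE}
\end{equation}
with
$S_{13}=3\,\bm\sigma_1\cdot\hat{\bm x}\,\bm\sigma_3\cdot\hat{\bm x}-\bm\sigma_1\cdot\bm\sigma_3$.
Pointlike quarks have $g=g_0\delta^3(\bm x)$ and $t_g=3g_0/(8\pi r^3)$, where
$g_0=4\pi\alpha_s/(9mm_Q)$. We allow any smearing that preserves the signs.

For the exchange of a pseudoscalar meson of mass $\mu$ we use the form factor of
Ref.~\cite{Graz}, with cutoff $\Lambda>\mu$ and strength $G>0$. In momentum space
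the interaction is
\begin{equation}
-3G\sum_a\lambda_1^a\lambda_3^a\;(\bm\sigma_1\cdot\bm q)(\bm\sigma_3\cdot\bm q)
\left[\frac1{q^2+\mu^2}-\frac1{q^2+\Lambda^2}\right].
\end{equation}
Its Fourier transform is
$-\sum_a\lambda_1^a\lambda_3^a\,[v\,\bm\sigma_1\cdot\bm\sigma_3-t\,S_{13}]$, where
\begin{equation}
\begin{split}
v&=G\,(Y_\Lambda-Y_\mu),\qquad Y_\mu=\frac{\mu^2e^{-\mu r}}{4\pi r},\\
t&=G\,(t_\mu-t_\Lambda),\qquad
t_\mu=\frac{(3+3\mu r+\mu^2r^2)e^{-\mu r}}{4\pi r^3}.
\end{split}
\label{vt}
\end{equation}
The function $v$ changes sign. In contrast, $t>0$ everywhere, because
$\partial t_\mu/\partial\mu=-\mu(1+\mu r)e^{-\mu r}/(4\pi r)$.

The sum over the flavor-changing $SU(4)$ generators equals twice the flavor
exchange operator. In a color singlet, the Pauli principle turns flavor exchange
into $X_{13}(1+\bm\sigma_1\cdot\bm\sigma_3)/2$. Therefore
\begin{equation}
H^{GBE}_{13}=v(r)\,X_{13}\,(\bm\sigma_1\cdot\bm\sigma_3-3)+2\,t(r)\,X_{13}\,S_{13}.
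\label{GBE}
\end{equation}
The pair 23 gives the corresponding term. For $\Xi'_Q$, the functions $v$ and
$t$ are averaged over the nonstrange and strange mesons, and the arguments below
apply to each of the two terms. As a check, $v=V_D$ and $X_{i3}=1$ give
$-10V_D$ for $\Sigma_c$ and $-4V_D$ for $\Sigma_c^*$, as in Ref.~\cite{WWQG}.

\section{Analytical and numerical results}
\label{sec:Res}

\subsection{Spin of the lowest $L=1$ state}
\label{sec:order}

Here we keep only the central forces, as in Ref.~\cite{WWQG}, so that $S$ is
conserved. Let $E_S$ be the exact lowest energy with $L^P=1^-$ and spin $S$. We
allow the interactions (\ref{OGE}) and (\ref{GBE}) to be present together, with
$g$ no more singular than $1/r$. The part of the light-pair force not included
in $U$ is proportional to $\bm\sigma_1\cdot\bm\sigma_2-1$, and it vanishes on all
the states used below.

Define
\begin{equation}
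\hat g=g(x)+g(y),\qquad \hat v=v(x)X_{13}+v(y)X_{23},
\end{equation}
and let $e(z)$ be the lowest eigenvalue of $H_0-z\hat v$ in the symmetric sector.
For $S=3/2$ the Hamiltonian is $H_0+\hat g-2\hat v$, so $E_{3/2}\ge e(2)$. For
$S=1/2$, take trial states in which the light pair has spin 1. They have
$\langle\bm\sigma_i\cdot\bm\sigma_3\rangle=-2$, so their energy is the
expectation value of $H_0-2\hat g-5\hat v$. Hence $E_{1/2}\le e(5)$.

Using $\bm\Psi$ as a trial function gives $e(2)\le e(0)-4I$, where
\begin{equation}
I=\int d^3x\;v(r)F(r),\qquad F=\tfrac13F_{ii}=A-\tfrac13r^2B.
\end{equation}
The function $e(z)$ is a minimum of linear functions and is therefore concave.
So $[e(5)-e(2)]/3\le[e(2)-e(0)]/2\le-2I$, and
\begin{equation}
E_{3/2}-E_{1/2}\ge6I.
\label{gap}
\end{equation}
This holds to all orders in the couplings and does not need admissibility. For
pure OGE it gives $E_{1/2}\le E_{3/2}$.

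It remains to find the sign of $I$. By Eq.~(\ref{vt}),
\begin{equation}
I=G\,[\Phi(\Lambda)-\Phi(\mu)],\qquad
\Phi(\mu)=\int_0^\infty z\,e^{-z}F(z/\mu)\,dz.
\end{equation}
For a confining potential with at most Coulomb singularities, eigenfunctions are
continuous and decay exponentially \cite{Simon}. So $F_{ij}$ is bounded and
continuous. Its component transverse to $\bm x$ is $A$, which gives $A(0)=F(0)$.
Equation (\ref{AB}) now shows that $F(r)<A(r)<F(0)$ for every $r>0$. Therefore
\begin{equation}
\Phi(\mu)<F(0)=\lim_{\Lambda\to\infty}\Phi(\Lambda).
\label{point}
\end{equation}
For any meson mass, then, $I>0$ for pointlike vertices and for all sufficiently
large $\Lambda$.

For a heavy meson we can remove the condition on $\Lambda$. Let $\bar\kappa$ be
the mean of $\kappa$ in the measure that defines $B(0)$, and suppose that
\begin{equation}
\mu^2\ge5\bar\kappa.
\label{crit}
\end{equation}
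The contribution of $A$ to $\Phi$ increases strictly with $\mu$. The contribution
of $B$ has the derivative
\begin{equation}
\frac1{3\mu^3}\int_0^\infty z^3(z-2)\,e^{-z}B(z/\mu)\,dz.
\label{der}
\end{equation}
Since $\ln B$ is convex in $r^2$, the function $B(r)e^{\bar\kappa r^2}$ is
nondecreasing. Replacing it by its value at $z=2$ can only lower the integral.
So Eq.~(\ref{der}) is nonnegative if $N_4\ge2N_3$, where
\begin{equation}
N_n=\int_0^\infty z^ne^{-z-hz^2}dz,\qquad h=\bar\kappa/\mu^2\le\tfrac15.
\end{equation}
Put $R_n=N_n/N_{n-1}$. Integration by parts gives $n=R_n(1+2hR_{n+1})$. The
Cauchy--Schwarz inequality gives $R_6\ge R_5$, and hence $R_5\le\frac54R_4$. Then
$4\le R_4+\frac12R_4^2$, so $R_4\ge2$. The argument applies equally to all larger
masses. Thus $\Phi$ increases strictly on $[\mu,\infty)$, and $I>0$ for every
$\Lambda>\mu$.

We can bound $\bar\kappa$ explicitly when the heavy-light confinement is
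harmonic,
\begin{equation}
U=\tfrac12k\,(x^2+y^2+\epsilon\rho^2)+u(\rho^2),
\label{sep}
\end{equation}
with any allowed $u$. The model of Ref.~\cite{WWQG} is the case
$u=\frac12k(1-\epsilon)\rho^2+\mathrm{const}$. The variables now separate, and
$\bm\Psi\propto\bm\lambda\,e^{-\beta\lambda^2}\phi(\rho)$, where $\phi$ is the
ground state of the light pair.

Since $\lambda^2=(x^2+y^2)/2-\rho^2/4$, the operator
$(\partial/\partial x^2+\beta/2)^2$ annihilates $f_1=f_2$, and likewise for
$y^2$. The measure in Eq.~(\ref{rep}) is therefore concentrated on
$a_1=a_2=\beta/2$, and we may take $c_1=c_2=1$. This means that
$\phi\propto\int e^{-\alpha\rho^2}d\nu$, with $\alpha=a_3+\beta/4\ge\beta/4$.
Equation (\ref{gtk}) gives
\begin{equation}
\gamma=\alpha+\alpha'+\frac\beta2,\qquad
\kappa=\beta+\frac{(\alpha+\beta/4)(\alpha'+\beta/4)}{\gamma}
\le\frac54\beta+\frac{\alpha\alpha'}{\gamma}.
\end{equation}
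The factor $(1+\theta)(2-\theta)$ in $B$ lies between $2$ and $9/4$, and
$\alpha+\alpha'\le\gamma\le2(\alpha+\alpha')$. Hence
\begin{equation}
\bar\kappa\le\frac54\beta+\frac98\,2^{3/2}\,
\frac{\iint\alpha\alpha'(\alpha+\alpha')^{-5/2}d\nu\,d\nu'}
{\iint(\alpha+\alpha')^{-3/2}d\nu\,d\nu'}
=\frac14\langle p_Q^2\rangle+\frac{3\sqrt2}{8}\langle p_\rho^2\rangle .
\end{equation}
Here $\bm p_Q$ is the heavy quark momentum, $\bm p_\rho=(\bm p_1-\bm p_2)/2$, and
the averages are taken in $\bm\Psi$. We have used $\langle p_Q^2\rangle=5\beta$
and the fact that the ratio of integrals is $\langle p_\rho^2\rangle/6$. Since
$15\sqrt2/8<3$, we have established the following.

\medskip\noindent
\textbf{Result 1.} \emph{For the potentials (\ref{sep}) and any $m_Q\ge m$, the
lowest $L=1$ state of the GBE model has $S=1/2$ for every strength $G>0$ and
every cutoff $\Lambda>\mu$, provided that}
\begin{equation}
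\mu^2\ge\tfrac54\langle p_Q^2\rangle+3\langle p_\rho^2\rangle.
\label{explicit}
\end{equation}
\emph{For any admissible potential and any $\mu$, the same holds for all
$\Lambda$ above a threshold that does not depend on $G$. In both cases
$E_{3/2}-E_{1/2}\ge6I>0$, also when OGE is added.}
\medskip

Condition (\ref{explicit}) is met whenever the two rms momenta are below
$0.9$ GeV for $D$ exchange, or below $2.5$ GeV for $B$ exchange. With the
parameters of Ref.~\cite{WWQG}, its right side is about $0.3$ GeV$^2$, whereas
$m_D^2=3.5$ GeV$^2$ and $m_B^2=28$ GeV$^2$.

\subsection{Tensor coupling and mass inequalities}
\label{sec:tensor}

We now include tensor and spin-orbit forces, and treat $H_{hyp}$ to first order.
We assume that the orbital level $\bm\Psi$ has no accidental degeneracy, which is
automatic for Eq.~(\ref{sep}), and that the matrix elements are finite. At this
order the spin-spin force of the light pair need not be admissible, because it
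can be counted as part of $H_{hyp}$.

Coupling $\bm L$ to the light spin $\bm s$ ($s=1$) and to the heavy spin
$\bm S_Q$ gives five levels,
\begin{equation}
M_{1/2}\le M'_{1/2},\qquad M_{3/2}\le M'_{3/2},\qquad M_{5/2},
\end{equation}
labelled by $J$. Forces that do not involve $\bm S_Q$ give an energy $M_0(j)$ that
depends only on the magnitude $j=0,1,2$ of $\bm j=\bm L+\bm s$. A two-body force
that involves $\bm S_Q$ is at most linear in $\bm s$. Time reversal excludes
$\bm L\cdot(\bm s\times\bm S_Q)$. The most general mass operator is thus
\begin{equation}
\mathcal M=M_0(j)+a\,\bm L\cdot\bm S_Q+c\,\bm s\cdot\bm S_Q+b\,\mathcal T,\qquad
\mathcal T=3\,(\bm s\cdot\bm n)(\bm S_Q\cdot\bm n)-\bm s\cdot\bm S_Q,
\label{eff}
\end{equation}
where functions of the unit vector $\bm n$ are taken between $L=1$ spherical
harmonics. The normalization of $b$ is that of Refs.~\cite{KR15,KR17}.

Spin-orbit forces contribute only to $M_0(j)$ and $a$. In the matrix elements of
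$S_{13}$, the $\delta_{ij}$ terms of Eq.~(\ref{dens}) vanish on angular
integration. The terms with $x_ix_j$ give $r^2/3$ times the matrix element of
$S_{13}$ between $L=1$ harmonics. By the symmetry of $\bm\Psi$, the two pairs
combine as $S_{13}+S_{23}\to4\mathcal T$. Equations (\ref{OGE}) and (\ref{GBE})
then give
\begin{equation}
b_{OGE}=\frac43\int d^3x\;t_g(r)\,r^2\tilde B(r),\qquad
b_{GBE}=-\frac83\int d^3x\;t(r)\,r^2B(r).
\label{b}
\end{equation}
Both integrands are positive.

\medskip\noindent
\textbf{Result 2.} \emph{For every admissible potential, $b_{OGE}>0$, and
$b_{GBE}<0$ for every pseudoscalar meson mass $\mu$ and every cutoff
$\Lambda>\mu$.}
\medskip

To relate this sign to the masses, we need the diagonal elements
$\mathcal M_{j,J}$ of Eq.~(\ref{eff}); compare Refs.~\cite{KR15,KR17}. For $L=1$,
\begin{equation}
3n_kn_l-\delta_{kl}\to-\tfrac35\big(L_kL_l+L_lL_k-\tfrac43\delta_{kl}\big).
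\end{equation}
At fixed $j$, the projection theorem gives $\bm L\to\bm j/2$, $\bm s\to\bm j/2$
and $\mathcal T\to-\frac35(\bm L\cdot\bm s-\frac23)\,\bm j\cdot\bm S_Q$. Since
$\bm L\cdot\bm s=-1$ for $j=1$ and $+1$ for $j=2$,
\begin{equation}
\begin{split}
\mathcal M_{1,3/2}-\mathcal M_{1,1/2}&=\tfrac34(a+c)+\tfrac32b,\\
\mathcal M_{2,5/2}-\mathcal M_{2,3/2}&=\tfrac54(a+c)-\tfrac12b.
\end{split}
\end{equation}
Five times the first line minus three times the second is $9b$. We also have
$\mathcal M_{2,5/2}=M_{5/2}$ and, from the trace of the $J=3/2$ block,
$\mathcal M_{1,3/2}+\mathcal M_{2,3/2}=M_{3/2}+M'_{3/2}$. Therefore
\begin{equation}
9b=3(M_{3/2}+M'_{3/2}-M_{5/2})+2\mathcal M_{1,3/2}-5\mathcal M_{1,1/2}.
\end{equation}
A diagonal element of a Hermitian $2\times2$ matrix lies between its eigenvalues.
Whatever the mixing angles are, it follows that
\begin{equation}
\begin{split}
9b&\ge5(M_{3/2}-M'_{1/2})-3(M_{5/2}-M'_{3/2}),\\
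9b&\le5(M'_{3/2}-M_{1/2})-3(M_{5/2}-M_{3/2}).
\end{split}
\label{bounds}
\end{equation}
Combining this with Result 2 gives the test that we are looking for.

\medskip\noindent
\textbf{Result 3.} \emph{For every admissible potential, arbitrary spin-orbit
forces and arbitrary hyperfine forces within the light pair, the first-order
masses obey}
\begin{align}
5(M_{3/2}-M'_{1/2})&<3(M_{5/2}-M'_{3/2})&&\mbox{(GBE)},\label{testG}\\
5(M'_{3/2}-M_{1/2})&>3(M_{5/2}-M_{3/2})&&\mbox{(OGE)}.\label{testO}
\end{align}

Here GBE means pseudoscalar exchange between the light and heavy quarks, as in
Ref.~\cite{WWQG}. Glozman and Riska also allow for $D^*$ exchange \cite{GR2}. A
vector meson with magnetic coupling has the spin structure
$(\bm\sigma_1\times\bm q)\cdot(\bm\sigma_3\times\bm q)$, which gives
Eq.~(\ref{GBE}) with $t\to-t/2$. Result 1 covers this term unchanged. For equal
meson masses and cutoffs, Eq.~(\ref{testG}) remains valid as long as the vector
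meson supplies less than two thirds of the spin-spin force.

\subsection{Splittings of the charmed and bottom baryons with $L=1$}
\label{sec:num}

For the oscillator $U=\frac12k\sum r_{ij}^2$, all first-order quantities follow in
closed form. The ground state is $\Psi_0\propto e^{-\alpha\rho^2-\beta\lambda^2}$,
and $\bm\Psi=\sqrt\beta\,(\bm x+\bm y)\Psi_0$. If $\omega$ is the level spacing of
the $\rho$ oscillator, then
\begin{equation}
\alpha=\frac{m\omega}{4},\qquad
\zeta\equiv\frac{\beta}{4\alpha}=\frac1{\sqrt{3(1+2\epsilon)}},\qquad
\kappa=\frac\alpha2(1+9\zeta),\qquad \tilde\kappa=\frac{2\beta}{1+\zeta}.
\end{equation}
Let $F_0\propto e^{-\kappa r^2}$ and $D_0\propto e^{-\tilde\kappa r^2}$ be the
exchange and direct densities of $\Psi_0$. Equation (\ref{AB}) gives
\begin{equation}
\frac A{F_0}=\frac{\tilde A}{D_0}=\frac{\zeta}{1+\zeta},\qquad
\frac B{F_0}=\frac94\beta,\qquad
\frac{\tilde B}{D_0}=\frac{4\beta}{(1+\zeta)^2}.
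\end{equation}

We normalize to the ground state splitting $\Delta$, for example
$M_{\Sigma_Q^*}-M_{\Sigma_Q}$. It equals $6\int vF_0\,d^3x$ for GBE and
$6g_0D_0(0)$ for pointlike OGE. The ratio of the $P$- and $S$-wave matrix elements
of $v$ is
\begin{equation}
\chi=\frac{2\kappa}{3}\,
\frac{\int v\,r^2e^{-\kappa r^2}d^3x}{\int v\,e^{-\kappa r^2}d^3x}.
\end{equation}
The integral for $b_{GBE}$ reduces to these by parts, since $(r^3t)'=-r^3v'$. We
find
\begin{align}
\mbox{GBE:}\quad&\frac{E_{3/2}-E_{1/2}}{\Delta}
=\frac{\zeta}{1+\zeta}-\frac{9\zeta\chi}{1+9\zeta},&
\frac b\Delta&=-\frac{12\zeta(1-\chi)}{1+9\zeta},\label{oscG}\\
\mbox{OGE:}\quad&\frac{E_{3/2}-E_{1/2}}{\Delta}=\frac{\zeta}{1+\zeta},&
\frac b\Delta&=\frac1{3(1+\zeta)}.\label{oscO}
\end{align}
For equal masses both OGE ratios are $1/4$, in agreement with Ref.~\cite{IK}.

At first order, the GBE levels are therefore inverted if and only if
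\begin{equation}
\chi>\chi_c=\frac{1+9\zeta}{9(1+\zeta)}.
\end{equation}
The threshold $\chi_c$ rises from $1/3$ at equal masses to $0.436$ at
$m_Q=\infty$.

In momentum space, $\chi=1-\langle q^2\rangle/(6\kappa)$. The average has the
weight $q^2e^{-q^2/4\kappa}P(q^2)\,d^3q$, with
$P=1/[(q^2+\mu^2)(q^2+\Lambda^2)]$. Since $P$ decreases and $Pe^{2q^2/\mu^2}$
increases, $10\kappa/(1+8\kappa/\mu^2)\le\langle q^2\rangle\le10\kappa$. For every
cutoff, then,
\begin{equation}
-\frac23\le\chi\le1-\frac{5}{3(1+8\kappa/\mu^2)}.
\label{chi}
\end{equation}
For a heavy meson, the $P$-wave matrix element is thus comparable to the $S$-wave
one and has the opposite sign. In the opposite limit $\mu^2,\Lambda^2\ll\kappa$
one finds $\chi\to2/3>\chi_c$. A very light meson with a soft vertex does invert
the levels, so Result 1 cannot hold without some condition on $\mu$ or $\Lambda$.

This also explains the inversion found in Ref.~\cite{WWQG}. The use of one
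constant for the $S$ and $P$ waves sets $\chi=1$, which corresponds to infinite
range. There is a second cause. When the heavy-light coupling vanishes, the heavy
spin decouples, and the $S=3/2$ level must be degenerate with an $S=1/2$ level.
With $V_D$ and the quark mass correction set to zero, the $\Sigma_c$ matrix of
Ref.~\cite{WWQG} gives instead $-\frac43V_\pi$ for $S=3/2$ and
$(\frac43\pm\frac89)V_\pi$ for $S=1/2$. Degeneracy requires an off-diagonal element
of magnitude $\frac83V_\pi$.

For a direct comparison we take the inputs of Ref.~\cite{WWQG}: $m=360$ MeV,
$m_c=1700$ MeV, $m_b=5043$ MeV, $\omega=157.3$ MeV, and the values of $\Delta$
implied by its couplings. They give $\zeta=0.484$ and $\kappa=0.0379$ GeV$^2$ for
charm, and $\zeta=0.540$ and $\kappa=0.0415$ GeV$^2$ for bottom. With
$\mu\ge1.865$ GeV and $\mu\ge5.279$ GeV, the upper limits in Eq.~(\ref{chi}) are
$-0.533$ and $-0.647$, respectively.

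The resulting splittings are listed in Table~\ref{tab}. In all six multiplets the
GBE gap changes sign relative to Ref.~\cite{WWQG}. For charm, $|b_{GBE}|$ is
comparable to the oscillator spacing, so its first-order value is only
indicative.

\begin{table}
\caption{First-order oscillator results (in MeV) from
Eqs.~(\ref{oscG}), (\ref{oscO}) and (\ref{chi}). The intervals cover all cutoffs
$\Lambda>\mu$. They do not include the uncertainty of the model.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & &\multicolumn{4}{c}{$E_{3/2}-E_{1/2}$}&\multicolumn{2}{c}{$b$}\\
 &$\Delta$&GBE \cite{WWQG}&$\chi=1$&GBE&OGE&GBE&OGE\\
\hline
$\Sigma_c$&64.6&$-40.3$&$-31.5$&49 to 56&21.1&$-117$ to $-107$&14.5\\
$\Xi'_c$&67.7&$-25.0$&$-33.0$&51 to 59&22.1&$-122$ to $-112$&15.2\\
$\Omega_c$&70.7&$-2.1$&$-34.4$&54 to 61&23.1&$-128$ to $-118$&15.9\\
$\Sigma_b$&20.2&$-61.1$&$-9.7$&17.9 to 18.3&7.1&$-37.2$ to $-36.8$&4.4\\
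$\Xi'_b$&20.3&$-48.8$&$-9.7$&18.0 to 18.3&7.1&$-37.4$ to $-37.0$&4.4\\
$\Omega_b$&20.4&$-41.2$&$-9.8$&18.1 to 18.4&7.2&$-37.6$ to $-37.2$&4.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, we apply Eq.~(\ref{bounds}), which uses none of the oscillator
parameters, to the data. The four lower excited $\Omega_c$ masses are
$3000.46(25)$, $3050.17(19)$, $3065.58(21)$ and $3090.15(26)$ MeV \cite{PDG}. We
assign them $J^P=1/2^-,3/2^-,3/2^-,5/2^-$, as suggested in Ref.~\cite{LHCb21}. If
the missing $1/2^-$ state is the lightest of the five, then
\begin{equation}
b(\Omega_c)\ge\tfrac19\,(5\times49.71-3\times24.57)\ \mathrm{MeV}
=19.4\pm0.2\ \mathrm{MeV},
\end{equation}
where the error is experimental only. More generally, the GBE inequality
(\ref{testG}) is violated unless the missing state lies above
$3050.17-\frac35\times24.57=3035.4$ MeV.

The four $\Omega_b$ peaks lie at $6315.6$, $6330.3$, $6339.7$ and $6349.8$ MeV
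\cite{PDG}. Their spins have not been measured, and the lower two need
confirmation. The same assumptions give
\begin{equation}
b(\Omega_b)\ge4.8\pm0.3\ \mathrm{MeV},
\end{equation}
and Eq.~(\ref{testG}) is violated unless the missing state lies above 6324 MeV.

Both spectra satisfy the OGE inequality (\ref{testO}). The OGE values in
Table~\ref{tab} fall short of the two lower bounds by less than 20\%, while the GBE
values have the opposite sign. The spin assignment matters here. If the five
narrow $\Omega_c$ states had the sequence $1/2,1/2,3/2,3/2,5/2$, which LHCb
disfavors, both inequalities would hold and the test would be inconclusive.

\section{Conclusions}
\label{sec:Con}

We have compared the GBE and OGE interactions in the $L=1$ sextet baryons by
means of the exact three-quark wave function. For admissible potentials, this
wave function is a positive superposition of correlated Gaussians, and this fixes
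the signs in its direct and exchange pair densities.

The spin of the lowest state does not distinguish the two models. In the
oscillator model in which the inversion was reported, $D$ or $B$ exchange gives
$S=1/2$ for every coupling strength and cutoff, just as OGE does. The models
differ instead in the sign of the heavy-light tensor coupling. That sign is
independent of the meson mass, the cutoff and the choice of admissible potential,
and it leads to the mass inequalities (\ref{testG}) and (\ref{testO}).

These results have limits. Result 1 is nonperturbative but concerns central
forces, and for a general admissible potential we have no explicit value for the
cutoff threshold. Results 2 and 3 are of first order in the fine structure and
neglect coupling to decay channels. For anharmonic heavy-light pair potentials,
our proofs apply in the heavy quark limit. We have not reconsidered the
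$\Omega_b^*$ mass predicted in Ref.~\cite{WWQG}.

Within these limits, and with the spins suggested by LHCb, a second $1/2^-$
$\Omega_c$ state below 3035 MeV would exclude pseudoscalar exchange as the
heavy-light hyperfine force. A search for this state, together with spin
measurements of the known $\Omega_c$ and $\Omega_b$ peaks, would complete the
test.

\end{document}
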